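# Causal Estimand Selection Without Overlap

Claude

*Autonomous unpublished manuscript*

## Abstract

When treated and control covariate distributions overlap poorly, analysts often move to a population whose treatment effect is easier to estimate. Existing guarantees for this practice require overlap somewhere, or a known and regular assignment boundary. We show that neither is needed. Suppose that the covariates are log-concave, in any dimension, and that the control regression lies in a class of $s$-smooth functions with root-$n$ complexity. Then, for every unknown propensity score whose mean is bounded away from zero and one, an outcome-free convex program selects a population of at least $m\le cn$ treated units and estimates its effect with error of order
$$
(m/n)^s+n^{-s/(2s+1)}.
$$
Assignment may be deterministic with an arbitrary boundary, effect heterogeneity is unrestricted, and the constant depends on neither the dimension nor the assignment rule. This tradeoff is minimax optimal, with the one-dimensional regression discontinuity design as a worst case. We also show that 1) on every dataset, selecting the estimand after seeing the outcomes gains at most a small constant factor; and 2) for Lipschitz outcomes and any covariate distribution, the worst-case error is determined by how widely that distribution can be split in two. The main tool is a dimension-free, higher-order isoperimetric inequality.

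## 1 Introduction

Observational comparisons usually rest on two conditions: 1) that all confounders are measured; and 2) that similar units receive different treatments. The two pull against each other, since a richer set of covariates makes treatment more predictable (D'Amour et al., 2021). When treatment follows a guideline or an algorithm, the second condition can fail at every covariate value. A common response is to change the target population. In this paper, we determine how much that response can achieve when no overlap is assumed.

### 1.1 Methods that keep the estimand

With poor overlap, the average treatment effect (ATE) and the average effect on the treated (ATT) may be estimable only at slow rates (Khan and Tamer, 2010), or may not be identified. Armstrong and Kolesár (2021) construct intervals that remain valid in this situation, and Mou et al. (2023) derive instance-optimal rates for kernel classes. Susmann et al. (2025) and Ma et al. (2025) bound the contribution of the region without overlap. Because the estimand is fixed, these methods cannot guarantee that the uncertainty vanishes as the sample grows.

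### 1.2 Methods that change the estimand

Trimming (Crump et al., 2009) and overlap weights (Li et al., 2018) favor units whose propensity score $e(x)$ is far from zero and one. Barnard, Huling and Wolfson (2024) frame the choice of population as a tradeoff among estimand mismatch, statistical bias and variance. They search over the tilting functions $e^{c_1}(1-e)^{c_0}$ with design-based diagnostics, but do not determine which tradeoffs are attainable. If assignment is deterministic, each of these tilting functions either vanishes or returns the ATE, the ATT or the effect on the controls. Kallus and Santacatterina (2019) optimize the population and the weights jointly, and prove root-$n$ consistency under strict overlap.

The closest results without overlap concern regression discontinuity designs. Imbens and Wager (2019) let an optimizer choose the estimand in such designs. Narita and Yata (2021) observe that an assignment algorithm identifies effects along its decision boundary, and estimate their average when the algorithm is known, its boundary is regular and the dimension is fixed. Cattaneo et al. (2025) review estimators that pool along a boundary. These have one-dimensional variance, but bias of higher than first order requires further restrictions on the boundary.

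### 1.3 Proposed framework

We treat estimand selection as a decision problem in which a procedure reports both a population and an estimate of its effect. Our main result, Theorem 2, is that positivity can be replaced by a condition on the shape of the covariate distribution. A log-concave distribution cannot be divided into treated and control groups without leaving many units of one group surrounded or bordered by the other. We show that this contact supports bias correction of every order, uniformly over assignment rules and dimensions. With a Gaussian kernel class, for example, the error is $n^{-1/2+o(1)}$ under any assignment rule that treats a fraction of units bounded away from zero and one.

The convex program that we analyze is a variant of those of Kallus and Santacatterina (2019) and Imbens and Wager (2019). Our contribution is the guarantee without overlap, the matching lower bounds, and the inequality behind them.

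Section 2 sets up the problem and shows that outcome-free selection is nearly optimal on every dataset. Section 3 gives the attainable tradeoff. Section 4 applies it to common outcome classes, and Section 5 discusses limitations. Proofs are in the Supplementary Materials.

## 2 Conceptual framework for estimand selection without overlap

### 2.1 Notation and assumptions

We observe independent copies $(X_i,Z_i,Y_i)$, $i=1,\dots,n$, of covariates, a binary treatment and an outcome. The covariates have distribution $P$ on a closed set $\mathcal X\subset\mathbb R^d$. The propensity score $e(x)=\Pr(Z=1\mid X=x)$ is any Borel function with values in $[0,1]$. Under the stable unit treatment value assumption and unconfoundedness,
$$
Y=\mu_0(X)+Z\tau(X)+\epsilon,\qquad E(\epsilon\mid X,Z)=0,
$$
where $\mu_0$ is the control regression and $\tau$ is the conditional average treatment effect. We assume $\operatorname{Var}(\epsilon\mid X,Z)\le\sigma^2$ for some $\sigma>0$, and call $(X_i,Z_i)_{i\le n}$ the *design*.

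We place no restriction on $\tau$. We assume that $\mu_0$ is a constant plus a member of a known class $\mathcal F$ of continuous functions that is convex, symmetric and uniformly bounded. Two properties of $\mathcal F$ matter.

*Smoothness.* For $s>0$, put $q=\lceil s\rceil-1$. Let $\mathcal H_s(L)$ contain the continuous functions that, on every line segment $I\subset\mathcal X$, are within $L|I|^s$ of a polynomial of degree at most $q$. By Taylor's theorem, it suffices that the $q$th derivative along each line be Hölder of order $s-q$ with constant $L$. For $s=2$, it suffices that the Hessian have operator norm at most $L$.

*Complexity.* With independent random signs $\xi_i$, let
$$
\mathfrak R_k=\sup_{x_1,\dots,x_k\in\mathcal X}E\sup_{f\in\mathcal F}\frac1k\sum_{i=1}^k\xi_if(x_i).
$$

### 2.2 Decomposing the error for a selected population

Let $T$ index the treated units. A *population* is a probability vector $w$ on $T$, and its effect is $\tau_w=\sum_{i\in T}w_i\tau(X_i)$. Uniform weights give the sample ATT, $\tau_T$. Populations of control units can be handled by exchanging the two groups.

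Given control weights $v$ that sum to one and may be negative, let $\hat\theta=\sum_{i\in T}w_iY_i-\sum_{j\notin T}v_jY_j$. Following Barnard et al. (2024), we write
$$
\hat\theta-\tau_T=
\underbrace{\tau_w-\tau_T}_{\text{estimand mismatch}}
+\underbrace{\sum_{i\in T}w_i\mu_0(X_i)-\sum_{j\notin T}v_j\mu_0(X_j)}_{\text{statistical bias}}
+\underbrace{\sum_{i\in T}w_i\epsilon_i-\sum_{j\notin T}v_j\epsilon_j}_{\text{noise}}. \tag{1}
$$
The statistical bias is bounded by the imbalance
$$
\Delta(w,v)=\sup_{f\in\mathcal F}\Big|\sum_{i\in T}w_if(X_i)-\sum_{j\notin T}v_jf(X_j)\Big|.
$$

The analyst limits mismatch by requiring $w$ to lie in a convex set $\mathcal W$, such as an energy distance ball around the target population. Our leading choice is
$$
\mathcal W_m=\{w:w_i\le1/m\text{ for all }i\in T\},
$$
which consists of mixtures of uniform distributions on $m$ treated units. Poirier and Słoczyński (2024) measure the size of a weighted population in a similar way. For $w\in\mathcal W_m$, the mismatch is at most $1-m/|T|$ times the range of $\tau$. Thus $m=|T|$ forces the ATT, and $m=1$ allows any population.

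### 2.3 Identifying the best estimand for a given design

For $t>0$, consider the convex program
$$
R(\mathcal W,t)=\min_{w\in\mathcal W,\ \sum_jv_j=1}\big\{\Delta(w,v)+t\sigma\|(w,v)\|_2\big\}. \tag{2}
$$
It uses neither outcomes nor propensity scores. Let $\hat w$ and $\hat\theta$ denote the resulting population and estimate.

We compare it with arbitrary *procedures*, which report a population $\tilde w\in\mathcal W$ and a number $\tilde\theta$. Both may depend on all the data, including the outcomes. The error of a procedure is $|\tilde\theta-\tau_{\tilde w}|$.

**Theorem 1.** *Condition on a design that contains both groups. Let $\mathcal W$ be nonempty, compact, convex, and invariant under exchanging units with equal covariates.*

*(a) For $t=1$, the root mean squared error of $\hat\theta$ for $\tau_{\hat w}$ is at most $R(\mathcal W,1)$. For any $t$ and Gaussian errors, $\hat\theta\pm R(\mathcal W,t)$ covers $\tau_{\hat w}$ with probability at least $1-2\Phi(-t)$.*

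*(b) If the errors are $N(0,\sigma^2)$, then every procedure satisfies*
$$
\sup_{\mu_0,\tau}\Pr\big\{|\tilde\theta-\tau_{\tilde w}|\ge R(\mathcal W,t)\big\}\ge\Phi(-t).
$$

The proof (Appendix A) adapts the argument of Donoho (1994) for a fixed estimand. Since $R(\mathcal W,t)/t$ is nonincreasing, any valid 95% interval whose length is set by the design has half-length at least
$$
R(\mathcal W,z_{0.95})\ge0.839\,R(\mathcal W,z_{0.975}),
$$
where $z_p=\Phi^{-1}(p)$. Selecting the estimand after seeing the outcomes therefore gains little. It remains to determine how large $R$ can be.

### 2.4 Replacing positivity by overlap at a scale

Log-concave distributions include Gaussians, uniform distributions on convex sets, and products of exponential or logistic distributions. We allow them to be supported on affine subspaces, so point masses are included.

**Assumption 1 (overlap at scale $\ell$).** There are $\beta\in(0,1]$, $\kappa\in(0,1/2]$, $\ell\ge0$ and a mixture $Q=\int Q_\vartheta\,d\lambda(\vartheta)$ such that $P\ge\beta Q$. Each $Q_\vartheta$ is log-concave and satisfies
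$$
\operatorname{Cov}(Q_\vartheta)\preceq\ell^2I,\qquad \kappa\le\int e\,dQ_\vartheta\le1-\kappa .
$$

The analyst does not need to know $Q$, $\beta$, $\kappa$ or $\ell$. Three cases show the scope of the assumption.

1. For $\ell=0$, it is ordinary overlap on a set of probability $\beta$.
2. If $P$ is log-concave, it holds with $\beta=1$ for **every** propensity score with $\kappa\le\Pr(Z=1)\le1-\kappa$.
3. Discrete covariates may index the components. Both treatments must then occur within the retained strata, but treatment may be any function of the continuous covariates.

## 3 Characterizing the attainable tradeoff

Throughout, $c$ and $C$ are positive constants that depend only on $s$ and $\kappa$ and may change between appearances.

### 3.1 Characterizing statistical bias

The key fact is that a smooth function that is small on nearly all controls must be small on a definite share of the treated (proof in Appendix B).

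**Proposition 1.** *Under Assumption 1, there are $A\ge1$ and $r_0\in(0,\kappa)$, depending only on $s$ and $\kappa$, with the following property. For $0<r\le r_0$, put $\delta=CL(\ell r)^s$. For all $f\in\mathcal H_s(L)$ and $y\ge0$,*
$$
\int e\,1\{|f|\le Ay+\delta\}\,dQ+\int(1-e)\,1\{|f|>y\}\,dQ\ge2r. \tag{3}
$$
*If $s\le1$, then also, for all real $y$,*
$$
\int e\,1\{f\le y+\delta\}\,dQ+\int(1-e)\,1\{f>y\}\,dQ\ge2r. \tag{4}
$$

For $s=1$, this is a form of the isoperimetric inequality. For $s>1$, it improves the error from $r$ to $r^s$ with no regularity of the treated region and no loss in the dimension. Duality converts it into weights (proof in Appendix C).

**Proposition 2.** *In the setting of Proposition 1, there are functions $a$ and $b$ with*
$$
0\le a\le\frac1{\beta r},\qquad |b|\le\frac A{\beta r},\qquad E\{(1-Z)|b(X)|\}\le A,
$$
$$
E\{Za(X)\}=E\{(1-Z)b(X)\}=1,
$$
*such that, simultaneously for all bounded $f\in\mathcal H_s(L)$,*
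$$
\big|E\{Za(X)f(X)\}-E\{(1-Z)b(X)f(X)\}\big|\le\delta .
$$
*If $s\le1$, one can take $b\ge0$.*

The tilting function $e(x)a(x)$ thus plays the role of the overlap weight. It exists even when $e(1-e)$ is identically zero.

### 3.2 Characterizing the total error

Write $N=n\beta$ and $\Lambda=L\ell^s$, and define
$$
\psi(m,\sigma)=\Lambda\Big(\frac mN\Big)^s+\Lambda^{\frac1{2s+1}}\Big(\frac{\sigma^2}N\Big)^{\frac s{2s+1}}+\frac\sigma{\sqrt N}.
$$

**Theorem 2.** *Suppose that Assumption 1 holds and $\mathcal F\subset\mathcal H_s(L)$. For all integers $1\le m\le k\le cN$, there is an event $\Omega$, determined by the design, with $\Pr(\Omega)\ge1-2\exp(-ck)$. On $\Omega$, program (2) is feasible for $\mathcal W_m$, and*
$$
E\{R(\mathcal W_m,t)1_\Omega\}\le C\Big\{\Lambda\Big(\frac kN\Big)^s+\mathfrak R_k+\frac{t\sigma}{\sqrt k}\Big\}. \tag{5}
$$
*If $\mathfrak R_j\le K/\sqrt j$ for all $j$, then a suitable choice of $k$ gives*
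$$
E\{R(\mathcal W_m,1)1_\Omega\}\le C\,\psi(m,\sigma+K). \tag{6}
$$
*This $k$ tends to infinity with $n$ when the other parameters are fixed. For $s\le1$, the conclusions remain true if the program also imposes $v\ge0$.*

The proof is in Appendix C. By Theorem 1, these bounds control both the estimation error and the length of the interval.

The last two terms of (5) are the usual bounds on imbalance and noise in a randomized experiment with $k$ units. Every study that satisfies Assumption 1 therefore contains the equivalent of such an experiment, at an added bias of $\Lambda(k/N)^s$.

Under ordinary overlap, $\Lambda=0$ and (6) is the root-$n$ rate. Without overlap, the rate is $n^{-s/(2s+1)}$. Up to order $n^{2s/(2s+1)}$ units can be retained at no cost in rate, and the error grows as $(m/n)^s$ beyond that point. The same program attains all of these bounds.

### 3.3 Identifying a least favorable design

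Let $x^{(1)}$ be the first coordinate of $x$. Let $\mathcal F_0$ contain the functions $g(x^{(1)})$ for which $g\in\mathcal H_s(L)$ on $\mathbb R$ and both the supremum norm and the total variation of $g$ are at most $\Lambda$. This class has $\mathfrak R_k\le3\Lambda/\sqrt k$. In lower bounds, a procedure with no admissible population to report is counted as making an infinite error.

**Theorem 3.** *Let $d\ge1$, $\beta\in(0,1]$ and $L,\ell,\sigma>0$. Suppose that $X$ is $N(0,\ell^2I)$ with probability $\beta$ and is zero otherwise, that $Z=1\{X^{(1)}>0\}$, and that the errors are $N(0,\sigma^2)$.*

*(a) Let $1\le m\le N$. For every procedure with $\tilde w\in\mathcal W_m$, even one that knows $P$ and $e$, there are $\mu_0\in\mathcal F_0$ and a smooth $\tau$ such that*
$$
\Pr\big\{|\tilde\theta-\tau_{\tilde w}|\ge c\,\psi(m,\sigma)\big\}\ge1/4 .
$$

*(b) Let $\beta=1$. With probability at least $3/4$ over the design, every outcome-free choice of $w\ge0$ and $v\ge0$ has worst-case conditional root mean squared error at least $c\min(\Lambda,\sigma)n^{-1/3}$ over $\mathcal F_0$, whatever the value of $s$.*

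The proof is in Appendix D. Part (a) matches (6) in $n$, $m$ and $\beta$, and also in $L$, $\ell$ and $\sigma$ when $\Lambda\le\sigma$. In this minimax sense, no assignment rule in any dimension is harder than a single cutoff on one covariate.

Part (b) applies to matching, overlap weights, energy balancing and all other nonnegative outcome-free weights. Exploiting more than one derivative requires some negative *control* weights. The population weights remain nonnegative.

### 3.4 Characterizing arbitrary covariate distributions

Some geometric condition is necessary, since treatment could coincide with membership in one of two distant clusters. For Lipschitz outcomes, we can identify the exact condition.

Let $\mathcal X$ be any separable metric space and $P$ any Borel distribution on it. For $0<r\le\kappa/2$, define the following version of the separation distance of Gromov (1999):
$$
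D(r)=\sup\big\{\operatorname{dist}(E_0,E_1):P(E_0)+P(E_1)\ge1-r,\ \min_zP(E_z)\ge\kappa-r\big\}.
$$
This is the widest gap that can be opened in $P$ by removing mass $r$. Let $k_n$ be the largest positive integer $k\le\kappa n/8$ with $LD(4k/n)\le\sigma/\sqrt k$. Call a pair $(e,\mathcal F)$ *admissible* if $\kappa\le E\,e(X)\le1-\kappa$, the members of $\mathcal F$ are $L$-Lipschitz, and $\mathfrak R_j\le\sigma/\sqrt j$ for all $j$.

**Theorem 4.** *Suppose that $k_n$ exists. The constants below depend only on $\kappa$.*

*(a) For every admissible pair, program (2) with $\mathcal W_1$ and $v\ge0$ satisfies $E\{R(\mathcal W_1,1)1_\Omega\}\le C\sigma/\sqrt{k_n}$, for a design event with $\Pr(\Omega)\ge1-2\exp(-ck_n)$.*

*(b) There is an admissible pair for which, with $N(0,\sigma^2)$ errors, every procedure has error at least $c\sigma/\sqrt{k_n}$ with probability at least $1/4$ under some $(\mu_0,\tau)$.*

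If $n\ge8/\kappa$ and $k_n$ does not exist, the proof (Appendix D) gives the lower bound $c\sigma$. Hence some causal effect can be estimated consistently, uniformly over admissible pairs, **if and only if** $D(r)\to0$ as $r\to0$.

## 4 Application to common outcome classes

In the first three examples, the covariates are log-concave with covariance at most $I$, and $\kappa\le\Pr(Z=1)\le1-\kappa$. Assignment is otherwise arbitrary.

**Kernel balancing.** Let $\mathcal F$ be the unit ball of a stationary kernel whose spectral measure $S$ is a probability measure. Then $\mathfrak R_k\le k^{-1/2}$. By Cauchy–Schwarz, $\mathcal F\subset\mathcal H_s(L)$ with
$$
L^2=4\sup_{\|u\|_2=1}\int|\omega^\top u|^{2s}\,dS(\omega).
$$
For a Gaussian kernel with fixed length scale, $L$ is finite for every $s$ and does not depend on $d$. The error for $m=1$ is then $O_P(n^{-1/2+\eta})$ for every $\eta>0$, uniformly in the dimension. For a Matérn kernel of order $\nu$, any $s<\nu$ is allowed. In both cases, (2) is a second-order cone program.

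**Neural networks.** On $[-1,1]^d$, let $\mathcal F$ be the symmetric convex hull of the functions $\phi(\alpha_0+\alpha^\top x)$ with $|\alpha_0|+\|\alpha\|_1\le1$, for a fixed smooth activation $\phi$. The smoothness constant does not depend on $d$, and $\mathfrak R_k$ is of order at most $\sqrt{\log(2d)/k}$ (Bartlett and Mendelson, 2002). For $\log(2d)\le n$, the error is of order at most $\{\log(2d)/n\}^{s/(2s+1)}$. The number of covariates may thus far exceed the sample size.

**Energy balancing.** For a fixed bounded $\mathcal X$, let $\mathcal F$ be the unit ball of the kernel $\|x\|_2+\|x'\|_2-\|x-x'\|_2$. Then $\Delta^2$ is the energy distance between the weighted groups (Sejdinovic et al., 2013), and $\mathcal F\subset\mathcal H_{1/2}(\sqrt2)$. Take $k$ of order $\sqrt n$ in (5). Under any assignment rule, there are then nonnegative weights with energy distance $O_P(n^{-1/2})$ and effective sample size of order at least $\sqrt n$ in each group.

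**Many binary covariates.** Let $P$ be uniform on $\{0,1\}^d$, with Hamming distance divided by $\sqrt d$. Take $L=\sigma=1$ and $\kappa=1/4$. Harper's (1966) theorem gives $D(r)\asymp r+d^{-1/2}$. By Theorem 4, the worst-case error for large $n$ and $d$ is of order $n^{-1/3}+d^{-1/2}$. Many weak binary covariates therefore behave like continuous ones.

## 5 Discussion

Once the population may be selected, a lack of overlap costs no more than one nonparametric dimension, provided that the covariate distribution has a log-concave component containing both groups. The optimal worst-case tradeoff between population size and accuracy is attained without a propensity model and without using the outcomes.

The results have limits. The selected population depends on the sample and may lie near an assignment boundary, so its effect need not be close to the ATT. Theorem 3 shows that this cost is unavoidable. The intervals require the analyst to specify $\mathcal F$ and $\sigma$, and the constants grow quickly with $s$ and $1/\kappa$. Our lower bounds concern the worst class of a given smoothness, so particular kernels may permit faster rates. We do not claim that the dependence on $K$ is sharp, or that (5) is sharp when $\mathfrak R_k$ decays more slowly than $k^{-1/2}$. An analogue of Theorem 4 for $s>1$ remains open.

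---

# Supplementary Materials

We use the minimax theorem of Sion (1958) in the following form. Suppose that a function on a product of two convex sets is affine and continuous in each argument, and that one of the sets is compact. Then the infimum and supremum may be exchanged.

## Appendix A: Proof of Theorem 1

Part (a) follows from (1). Given the design, the statistical bias is at most $\Delta(w,v)$ in absolute value, and the noise has standard deviation at most $\sigma\|(w,v)\|_2$.

For (b), write $R=R(\mathcal W,t)$. Let $\mathcal G\subset\mathbb R^n$ be the closure of
$$
\{(f(X_i))_{i\le n}+u:f\in\mathcal F,\ \|u\|_2\le t\sigma\}.
$$
This set is compact and convex, and the objective in (2) equals $\max_{g\in\mathcal G}(\sum_{i\in T}w_ig_i-\sum_{j\notin T}v_jg_j)$. By the minimax theorem, some $g\in\mathcal G$ satisfies
$$
\sum_{i\in T}w_ig_i-\sum_{j\notin T}v_jg_j\ge R\quad\text{for all feasible }(w,v).
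$$
Since $v$ ranges over a hyperplane, $g$ equals a constant $\bar g$ on the controls. The set of such $g$ is convex and invariant under exchanging treated units with equal covariates, so we may take $g$ to agree on those units. Choose a function $\tau_0$ with $\tau_0(X_i)=g_i-\bar g$ for $i\in T$.

Fix $\eta>0$, and choose $f\in\mathcal F$ such that $u=g-(f(X_i))_{i\le n}$ has norm at most $t\sigma+\eta$. Consider the two models
$$
(\mu_0,\tau)=\pm(\bar g-f,\ \tau_0).
$$
The outcome vector is $N(\pm u,\sigma^2I)$. Every $w\in\mathcal W$ has $\tau_w\ge R$ in the first model and $\tau_w\le-R$ in the second. Whichever population is reported, the error is therefore at least $R$ if $\tilde\theta\le0$ in the first model or $\tilde\theta>0$ in the second. These two probabilities sum to at least $2\Phi(-\|u\|_2/\sigma)$. Let $\eta\to0$. ∎

## Appendix B: Proof of Proposition 1

We use three known results.

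**Needle decomposition** (Klartag, 2017, Theorems 1.2 and 1.5). Let $Q'$ be a probability measure with a smooth, positive, log-concave density on a bounded open convex set $U$ of dimension at least two. Let $g$ be bounded and Borel with $\int g\,dQ'=0$. Then there are a 1-Lipschitz function $u$ and a mixture representation $Q'=\int\eta\,d\nu(\eta)$ such that, for $\nu$-almost every $\eta$: 1) $\int g\,d\eta=0$; and 2) $\eta$ is a point mass, or a log-concave distribution on a segment in $U$ along which $u$ increases at unit speed.

**The Kannan–Lovász–Simonovits inequality** (Bizeul, Klartag and Lehec, 2026, Theorem 1.1). There is a universal $C_0$ such that $\operatorname{Var}_\mu(u)\le C_0\|\operatorname{Cov}(\mu)\|_{\rm op}$ for all log-concave $\mu$ and all 1-Lipschitz $u$.

For Gaussian or product components this inequality is classical. Using the earlier bound of Klartag (2023) instead would only replace $\ell$ by $\ell\sqrt{\log(2d)}$ in our upper bounds.

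**Remez's inequality.** If $\pi$ is a polynomial of degree at most $q$ and $E$ is a subset of an interval $I$ with positive length $|E|$, then $\sup_I|\pi|\le(4|I|/|E|)^q\sup_E|\pi|$.

Controlling needle lengths through $u$ follows the proof of E. Milman's theorem in Klartag and Lehec (2024). Nazarov, Sodin and Volberg (2002) combine localization with Remez's inequality for polynomials.

Put $\gamma=\kappa/8$. Call $\eta$ a *good needle* if it is a point mass or a log-concave distribution on a line, is supported in $\mathcal X$, has standard deviation at most $C\ell$, and satisfies $4\gamma\le\int e\,d\eta\le1-4\gamma$.

**Step 1: almost every $Q_\vartheta$ dominates one quarter of a mixture of good needles.**

Since $P\ge\beta Q$ and $\mathcal X$ is closed, almost every $Q_\vartheta$ is supported in $\mathcal X$. If its support has dimension zero or one, it is itself a good needle.

Otherwise, work in the affine hull of the support, where $Q_\vartheta$ has density $\exp(-V)$ with $V$ convex. Choose a bounded open convex set $U$ of probability close to one whose closure lies in the interior of the support. Mollifying $V$ gives smooth convex functions that converge to $V$ uniformly on $U$. We thus obtain a smooth log-concave probability measure $Q'$ on $U$ with
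$$
Q'\le2Q_\vartheta,\qquad \bar e:=\int e\,dQ'\in[4\gamma,1-4\gamma].
$$

Apply the needle decomposition to $g=e-\bar e$, and extend $u$ to a 1-Lipschitz function on the whole space. Almost every needle has $\int e\,d\eta=\bar e$, and its variance along its segment is $\operatorname{Var}_\eta(u)$. By the law of total variance,
$$
\int\operatorname{Var}_\eta(u)\,d\nu(\eta)\le\operatorname{Var}_{Q'}(u)\le2\operatorname{Var}_{Q_\vartheta}(u)\le2C_0\ell^2 .
$$
By Markov's inequality, the needles with variance at most $4C_0\ell^2$ have $\nu$-probability at least $1/2$. Together with $Q_\vartheta\ge Q'/2$, this proves the claim.

**Step 2: each good needle has a short interval containing both groups.**

Let $\eta$ be a good needle that is not a point mass, and let $M$ be the supremum of its density. A density bounded by $M$ has variance at least $1/(12M^2)$, so $1/M\le C\ell$.

View the density as a function of the quantile level. This function is concave, because its derivative is the derivative of the log-density at that quantile. It follows that the density is at least $\gamma M$ between quantile levels $\gamma$ and $1-\gamma$.

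Fix $0<p\le\gamma$, and consider intervals of $\eta$-mass $p$ in this central range. Consecutive such intervals cover all but at most $3\gamma$ of the mass of $\eta$. Their union therefore has treated mass $\int e\,d\eta$ at least $\gamma$, and control mass $\int(1-e)\,d\eta$ at least $\gamma$. Hence one of them has treated share at least $\gamma$, and one has treated share at most $1-\gamma$.

The treated share varies continuously as the interval slides. So some interval $I$ of mass $p$ satisfies
$$
\int_Ie\,d\eta\ge\gamma p,\qquad\int_I(1-e)\,d\eta\ge\gamma p,\qquad |I|\le\frac p{\gamma M}\le C\ell p. \tag{7}
$$

**Step 3: the inequality on one needle.**

Let $A=(8/\gamma^2)^q$ and $\delta=CL(\ell p)^s$, with $C$ large enough. We show that the left side of (3), with $\eta$ in place of $Q$, is at least $\gamma p/2$. For a point mass, one of the two terms is at least $4\gamma$.

Otherwise, take $I$ from (7) and suppose that the second term is less than $\gamma p/2$. Then $E=I\cap\{|f|\le y\}$ has $\eta(E)\ge\gamma p/2$, so
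$$
|E|\ge\frac{\gamma p}{2M}\ge\frac{\gamma^2}2|I|.
$$
Apply Remez's inequality to the polynomial that approximates $f$ on $I$. This gives
$$
\sup_I|f|\le A(y+L|I|^s)+L|I|^s\le Ay+\delta .
$$
The first term is then at least $\gamma p$ by (7).

If $s\le1$, then $f$ varies by at most $2L|I|^s\le\delta$ on $I$. Either $f>y$ throughout $I$ or $f\le y+\delta$ throughout $I$. The same lower bound therefore holds for the left side of (4), and point masses are handled as before.

**Step 4: integration.**

Integrating over the needles of Step 1 gives the lower bound $\gamma p/8$ under almost every $Q_\vartheta$, and hence under $Q$. Take $p=16r/\gamma$ and $r_0=\gamma^2/16$. ∎

## Appendix C: Proofs of Proposition 2 and Theorem 2

The two lemmas below hold on any separable metric space.

**Lemma 1.** *Let $Q$ be a probability measure with $\int(1-e)\,dQ>r>0$. Let $\mathcal H$ be a convex, symmetric class of bounded Borel functions that contains all constants. If (3) holds for all $f\in\mathcal H$ and $y\ge0$, then there are $a,b$ with*
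$$
0\le a\le1/r,\qquad |b|\le A/r,\qquad\int ea\,dQ=1,\qquad\int(1-e)|b|\,dQ\le A, \tag{8}
$$
*such that $\int(1-e)b\,dQ=1$ and $|\int\{ea-(1-e)b\}f\,dQ|\le\delta$ for all $f\in\mathcal H$. If (4) holds instead, the same is true with $A=1$ and $b\ge0$.*

*Proof.* The pairs satisfying (8) form a convex, weak-* compact subset of $L^\infty(Q)^2$. Write $J(a,b,f)=\int\{ea-(1-e)b\}f\,dQ$. Let $Q^1$ and $Q^0$ be the measures with densities $e$ and $1-e$ with respect to $Q$.

Fix $f\in\mathcal H$, and let $y$ be the smallest nonnegative number with $Q^0(|f|>y)\le r$. Then $E_0=\{|f|\ge y\}$ has $Q^0(E_0)\ge r$. By (3), $E_1=\{|f|\le Ay+\delta\}$ has $Q^1(E_1)\ge r$. The pair
$$
a=\frac{1_{E_1}}{Q^1(E_1)},\qquad b=\frac{A\operatorname{sign}(f)\,1_{E_0}}{Q^0(E_0)}
$$
satisfies (8), and $J(a,b,f)\le(Ay+\delta)-Ay=\delta$.

By the minimax theorem, a single pair satisfying (8) has $J(a,b,f)\le\delta$ for all $f\in\mathcal H$. Symmetry gives the bound on $|J|$. Since $\mathcal H$ contains all constants, $\int(1-e)b\,dQ=\int ea\,dQ=1$.

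Under (4), add the constraint $b\ge0$ and let $y$ be the smallest real number with $Q^0(f>y)\le r$. Repeat the argument with $E_0=\{f\ge y\}$, $E_1=\{f\le y+\delta\}$ and $b=1_{E_0}/Q^0(E_0)$. ∎

*Proof of Proposition 2.* Apply Lemma 1 to the bounded members of $\mathcal H_s(L)$. Multiply the resulting $a$ and $b$ by $dQ/dP$, which is at most $1/\beta$. ∎

The next lemma compares sample weights with population weights through Rademacher complexity, as in Hirshberg and Wager (2021).

**Lemma 2.** *Let $1\le k\le n/2$. Suppose that $a,b$ satisfy the conclusions of Proposition 2 for all $f\in\mathcal F$, with $\beta r$ replaced by $2k/n$. There is a design event $\Omega$ with $\Pr(\Omega)\ge1-2\exp(-ck)$, on which there are $w\in\mathcal W_k$ and $v$ summing to one, such that*
$$
E\{\Delta(w,v)1_\Omega\}\le\delta+C\mathfrak R_k,\qquad E\{\|(w,v)\|_21_\Omega\}\le C/\sqrt k .
$$
*The constants depend only on $A$. If $b\ge0$, then $v\ge0$.*

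*Proof.* Let $\omega_1=Za(X)$ and $\omega_0=(1-Z)b(X)$, and put $M=An/(2k)$. For $z=0,1$,
$$
E\omega_z=1,\qquad E|\omega_z|\le A,\qquad|\omega_z|\le M,\qquad E\omega_z^2\le AM .
$$
Let $\mathbb P_n$ denote the sample mean, $S_z=\mathbb P_n\omega_z$, and $\Omega=\{S_0\ge1/2,\ S_1\ge1/2\}$. Bernstein's inequality gives the bound on $\Pr(\Omega)$. On $\Omega$, set
$$
w_i=\frac{a(X_i)}{nS_1},\qquad v_j=\frac{b(X_j)}{nS_0}.
$$
Both vectors sum to one, and $w_i\le1/k$. Moreover, $E\{\|(w,v)\|_2^21_\Omega\}\le8AM/n=4A^2/k$.

Let $B=\sup_{f\in\mathcal F}\|f\|_\infty$ and $U_z=\sup_{f\in\mathcal F}|(\mathbb P_n-E)(\omega_zf)|$. The identity
$$
\frac{\mathbb P_n(\omega_zf)}{S_z}-E(\omega_zf)=\frac{(\mathbb P_n-E)(\omega_zf)-(S_z-1)E(\omega_zf)}{S_z}
$$
shows that, on $\Omega$,
$$
\Delta(w,v)\le\delta+2\sum_{z=0}^1\big(U_z+AB|S_z-1|\big).
$$
We have $E|S_z-1|\le A/\sqrt{2k}$. Taking all points equal in the definition of $\mathfrak R_k$ and using Khintchine's inequality gives $B/\sqrt{3k}\le\mathfrak R_k$. It remains to bound $EU_z$.

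The function $G(j)=j\mathfrak R_j$, with $G(0)=0$, is nondecreasing and subadditive. Hence $G(j)\le(1+j/k)G(k)$. Given the design, let $\zeta_i$ be independent Bernoulli variables with means $|\omega_{z,i}|/M$, so that $E\sum_i\zeta_i\le nA/M=2k$. Symmetrization followed by Jensen's inequality gives
$$
EU_z\le\frac{2M}nE\sup_{f\in\mathcal F}\sum_{i=1}^n\xi_i\zeta_if(X_i)
\le\frac Ak\,E\,G\Big(\sum_i\zeta_i\Big)\le3A\,\mathfrak R_k. \qquad∎
$$

*Proof of Theorem 2.* Apply Proposition 2 with $r=2k/N$, which is at most $r_0$ for small $c$. The weights from Lemma 2 are feasible in (2), because $\mathcal W_k\subset\mathcal W_m$. This proves (5), including the claim about nonnegative weights.

For (6), put $\bar\sigma=\sigma+K$. Let $k_*$ solve $\Lambda(k_*/N)^s=\bar\sigma/\sqrt{k_*}$, with $k_*=\infty$ if $\Lambda=0$. The common value is the middle term of $\psi(m,\bar\sigma)$. Choose
$$
k=\min\{\lfloor cN\rfloor,\ \max(m,\lceil k_*\rceil)\}.
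$$
Then $k\le\max(m,2k_*)$, which bounds the first term of (5) by $C\psi(m,\bar\sigma)$. Also $k\ge\min(cN/2,k_*)$, which bounds the other two. ∎

## Appendix D: Proofs of Theorems 3 and 4

We use the following two-point argument. Consider two models $\pm(\mu_0,\tau)$ with the same design distribution, $N(0,\sigma^2)$ errors, and constant effect $\tau=\varepsilon>0$. Suppose that $g=\mu_0(X)+Z\varepsilon$ satisfies
$$
nEg^2\le\sigma^2/4. \tag{9}
$$
The Kullback–Leibler divergence between the two samples is $2nEg^2/\sigma^2\le1/2$, so their total variation distance is at most $1/2$. Every population has effect $\varepsilon$ in one model and $-\varepsilon$ in the other. Considering the sign of $\tilde\theta$ shows that every procedure has error at least $\varepsilon$ with probability at least $1/4$ in one of the two.

### Proof of Theorem 3

We first verify the complexity of $\mathcal F_0$. Write $g(x)=g(-\infty)+\int1\{u<x\}\,dg(u)$. After ordering the points, $\sum_i\xi_ig(x_i^{(1)})$ is at most $\Lambda|\sum_i\xi_i|$ plus $\Lambda$ times the largest absolute partial sum of the signs. Doob's inequality gives $\mathfrak R_k\le3\Lambda/\sqrt k$.

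Fix a smooth nondecreasing function $\phi$ that is zero on $(-\infty,0]$ and one on $[1,\infty)$. For $0<h\le1$, let
$$
\varepsilon_h=c\Lambda h^s,\qquad f_h(x)=\varepsilon_h\,\phi\{x^{(1)}/(\ell h)\}.
$$
For small $c$, Taylor's theorem and scaling give $f_h\in\mathcal F_0$. The slab $\mathcal S_h=\{0<x^{(1)}<\ell h\}$ has probability at most $\beta h/2$.

For (a), it suffices to treat the three terms of $\psi$ separately.

*Third term.* Take $\mu_0=0$ and $\varepsilon=\sigma/\sqrt{2N}$. Then (9) holds.

*Second term.* Let $h$ solve $\Lambda h^s=\sigma/\sqrt{Nh}$. The common value is the second term. If $h>1$, it is smaller than the third term. Otherwise, take
$$
\varepsilon=\min\{\varepsilon_h,\ \sigma/\sqrt{2Nh}\},\qquad\mu_0=-(\varepsilon/\varepsilon_h)f_h .
$$
The function $g$ vanishes outside $\mathcal S_h$ and is bounded by $\varepsilon$, so (9) holds.

*First term.* Take $h=m/(4N)$ and $(\mu_0,\tau)=\pm(-f_h,f_h)$. The observed regression is zero in both models, so the data have the same distribution. By Markov's inequality, with probability at least $3/4$ there are at most $m/2$ units in $\mathcal S_h$. On that event, every $w\in\mathcal W_m$ puts at least half its weight on units with $f_h=\varepsilon_h$. Its effect is at least $\varepsilon_h/2$ in one model and at most $-\varepsilon_h/2$ in the other. The error is therefore at least $\varepsilon_h/2$ with probability at least $3/8$ in one of them.

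For (b), take $h=n^{-1/3}$. With probability at least $3/4$, the slab contains at most $2nh$ units. If $w$ puts at least half its weight on the slab, the noise has standard deviation at least $\sigma/\sqrt{8nh}$.

Otherwise, take $\mu_0=c\Lambda\tanh(x^{(1)}/\ell)\in\mathcal F_0$. This function is nonpositive on the controls and positive on the treated. Since $v\ge0$, the bias is at least $c\Lambda\tanh(h)/2$. Both bounds are at least a constant times $\min(\Lambda,\sigma)n^{-1/3}$. ∎

### Proof of Theorem 4

(a) Put $r=2k_n/n$, so that $2r\le\kappa/2$. Let $f$ be $L$-Lipschitz and let $\delta>LD(2r)$. We claim that (4) holds with $Q=P$.

Suppose that it fails, and put $E_0=\{f\le y\}$ and $E_1=\{f>y+\delta\}$. Both indicators in (4) equal one on the band between these sets, so the band has probability less than $2r$. Each treatment group has mass at least $\kappa$, so $P(E_0)\ge\kappa-2r$ and $P(E_1)\ge\kappa-2r$. But $\operatorname{dist}(E_0,E_1)\ge\delta/L>D(2r)$, a contradiction.

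The left side of (4) is right-continuous in $\delta$, so (4) also holds at $\delta=LD(2r)\le\sigma/\sqrt{k_n}$. Apply Lemma 1 to the bounded $L$-Lipschitz functions, and then Lemma 2 with $k=k_n$.

(b) If $k_n=\lfloor\kappa n/8\rfloor$, take $e=1/2$, $\mathcal F=\{0\}$ and $\varepsilon=\sigma/\sqrt{2n}$ in (9).

Otherwise, let $k=k_n+1$, or $k=1$ if $k_n$ does not exist, and put $r=4k/n$. Since $LD(r)>\sigma/\sqrt k$, there are sets $E_0,E_1$ as in the definition of $D(r)$ with $L\operatorname{dist}(E_0,E_1)>\sigma/\sqrt k$. Let
$$
\varepsilon=\sigma/\sqrt{32k},\qquad f(x)=\min\{\varepsilon,\ L\operatorname{dist}(x,E_0)\},\qquad\mathcal F=\{\alpha f:|\alpha|\le1\}.
$$
Then $f$ is $L$-Lipschitz, equals zero on $E_0$ and $\varepsilon$ on $E_1$, and $\mathfrak R_j\le\sigma/\sqrt j$.

The two sets are disjoint, so $\kappa-r\le P(E_1)\le1-\kappa+r$. We can therefore choose $e$ with mean in $[\kappa,1-\kappa]$ and $E|e(X)-1_{E_1}(X)|\le r$, by raising $1_{E_1}$ off $E_1$ or lowering it on $E_1$.

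Take $\mu_0=-f$. The function $g=Z\varepsilon-f(X)$ is bounded by $\varepsilon$. It vanishes unless $X\notin E_0\cup E_1$ or $Z\ne1_{E_1}(X)$, an event of probability at most $2r$. Hence $nEg^2\le2nr\varepsilon^2=\sigma^2/4$, which is (9). ∎
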